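\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\alt}{\mathcal{A}}
\newcommand{\linalt}{\mathcal{P}}
\newcommand{\Co}{\mathrm{Co}}

\title{\textbf{Voting rules without obvious group manipulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tops-only rules that are not obviously manipulable by groups (NOMG) are known
to be dictatorial when there are $m\geq3$ alternatives, and the majority
criterion is known to be almost always incompatible with NOMG. We study NOMG
without either restriction. For every $m\geq3$ we characterize the coalitional
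powers that a NOMG rule can grant, and for $m\geq4$ we characterize exactly
the effectivity functions of NOMG rules. Anonymous NOMG rules exist for every
number $n$ of voters, and need only use each voter's first two choices. A NOMG
rule can make every $q$ voters decisive if and only if $q>n(m-1)/m$. Finally,
we determine all NOMG scoring rules, which solves a problem posed by
Arribillaga, Bonifacio and Fioravanti. For $n,m\geq3$, such rules exist exactly
when $(n,m)$ is $(4,3)$, $(5,3)$, $(7,3)$ or $(3,4)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A manipulation is obvious, in the sense of \citet{TM}, if it improves the best
or the worst outcome that the manipulator may face. \citet{ABF}, henceforth
ABF, extend this test to coalitions of voters and call a rule that passes it
\emph{not obviously manipulable by groups} (NOMG). Their main results concern
two classes of rules with $n$ voters and $m\geq3$ alternatives. A tops-only
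rule is NOMG only if it is dictatorial. A rule satisfying the majority
criterion is never NOMG when $n\geq3$, unless $(n,m)=(4,3)$. That exception,
where an interval of scoring rules is NOMG, is their only non-dictatorial
example with $m\geq3$ on the universal domain.

This paper asks what NOMG allows when no class of rules is fixed in advance.
We begin by observing that a rule is NOMG exactly when it selects from the
core of its own effectivity function (Proposition~\ref{prop:core}). This
condition refers to the rule twice, so it does not yet say which distributions
of power are possible. Our first theorem does. Call an effectivity function
\emph{coherent} if every coalition can confine the outcome to the alternatives
that none of its subcoalitions blocks. Given powers can be granted by a NOMG
rule if and only if they are part of a coherent effectivity function. With at
least four alternatives, the coherent effectivity functions are exactly those
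of NOMG rules (Theorem~\ref{thm:power}).

We then locate the boundaries of the two impossibility results. Dictatorship
disappears as soon as the rule may read second choices: for all $n\geq2$ and
$m\geq3$, some anonymous NOMG rule uses only the first two positions of each
ballot (Theorem~\ref{thm:two}). The majority theorem and its exception are the
simple-majority case of an exact threshold. A quota $q$ is compatible with
NOMG if and only if $q>n(m-1)/m$, and for lower quotas the best attainable
protection covers exactly the coalitions with fewer than $q$ members
(Theorem~\ref{thm:quota}).

Finally, we classify the NOMG scoring rules for all $n$ and $m$, a problem
that ABF leave open. For $n,m\geq3$ there are three families in addition to
theirs, at $(n,m)=(5,3)$, $(7,3)$ and $(3,4)$, and no others
(Theorem~\ref{thm:scoring}). With two voters, all scoring rules outside
finitely many hyperplanes are NOMG (Proposition~\ref{prop:twovoters}).

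\paragraph{Related literature.} The closest work is ABF. Individual obvious
manipulations in voting are studied by \citet{AL} and \citet{AB}.
Effectivity functions and their cores are due to \citet{MP}.
Proposition~\ref{prop:core} is an elementary translation into that language,
and the idea behind it is old: \citet{Pattanaik} studies coalitional threats
that meet no counter-threat, and \citet{PP} study rules under which a mediator
can sustain truthful voting against coalitions.

The effectivity functions of game forms are characterized by monotonicity and
superadditivity (\citealp{Moulin83,Peleg}; see \citealp{BEGM}).
Theorem~\ref{thm:power} asks for more, since strategies must be rankings and
the sincere outcome must lie in the core. \citet{Holzman} studies a different
representation problem, based on strong equilibrium. Our constructions use
sums modulo $m$, a standard device in implementation theory that also appears
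in ABF's cyclic rule. The numerical thresholds in Theorem~\ref{thm:quota} are
those of \citet{Nakamura} and \citet{Greenberg} for a nonempty core. What we
add is that they suffice for NOMG, although selecting a single outcome from
the core may give coalitions new powers.

\paragraph{Organization.} Section~\ref{sec:model} fixes notation.
Section~\ref{sec:power} characterizes coalitional power under NOMG.
Section~\ref{sec:limits} revisits the two impossibility results, and
Section~\ref{sec:scoring} treats scoring rules. Section~\ref{sec:conclusion}
concludes. Appendix~\ref{app:three} completes the proof of
Theorem~\ref{thm:power}, and Appendix~\ref{app:scoring} proves
Theorem~\ref{thm:scoring}.

\section{Preliminaries}\label{sec:model}

There are $n\geq2$ voters, forming the set $N$, and $m\geq3$ alternatives,
forming the set $\alt$. Preferences and ballots belong to the set $\linalt$ of
strict rankings of $\alt$. A \emph{rule} is an onto map
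$f:\linalt^N\to\alt$. It is \emph{efficient} if it never selects a Pareto
dominated alternative, and \emph{anonymous} if permuting the ballots never
changes the outcome. A \emph{coalition} is a nonempty set $C\subseteq N$, and
the remaining voters are its \emph{outsiders}. The \emph{option set} of a
report $P_C\in\linalt^C$ is
\[
 O(P_C)=\{f(P_C,P_{-C}):P_{-C}\in\linalt^{N\setminus C}\}.
\]

\begin{definition}[ABF]
A report $P'_C$ is an \emph{obvious group manipulation} at the true
preferences $P_C$ if one of the following holds:
\begin{itemize}[leftmargin=3em]
\item[(W)] all members rank some $x\in O(P_C)$ below every element of
      $O(P'_C)$;
\item[(B)] all members rank some $y\in O(P'_C)$ above every element of
      $O(P_C)$.
\end{itemize}
A rule is \emph{NOMG} if it admits no such manipulation. We write $K(f)$ for
the largest $k\leq n$ such that no coalition with at most $k$ members has one.
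\end{definition}

An \emph{effectivity function} $E$ assigns to each coalition $C$ a family
$E(C)$ of nonempty subsets of $\alt$. We require that $\alt\in E(C)$, that
$E(N)$ contain all nonempty subsets, and that $B\in E(C)$ imply $B'\in E(C')$
whenever $B\subseteq B'$ and $C\subseteq C'$. We write $E\subseteq E'$ if
$E(C)\subseteq E'(C)$ for all $C$. The effectivity function of a rule $f$ is
\[
 E^f(C)=\{B\subseteq\alt:O(P_C)\subseteq B\text{ for some }P_C\}.
\]
If $B\in E^f(C)$, then $C$ can \emph{enforce} $B$. To \emph{force} $x$ is to
enforce $\{x\}$.

Given $E$, a coalition $S$ \emph{blocks} $x$ \emph{through} $B\in E(S)$ if
every member of $S$ ranks all of $B$ above $x$. Let $\Co_E(P_C)$ be the set of
alternatives that no coalition $S\subseteq C$ blocks at $P_C$. For $C=N$ this
is the \emph{core} $\Co_E(P)$.

\section{Immunity and coalitional power}\label{sec:power}

\begin{proposition}\label{prop:core}
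A rule $f$ is NOMG if and only if $f(P)\in\Co_{E^f}(P)$ for every profile $P$.
\end{proposition}

\begin{proof}
By the definition of $E^f$, condition (W) holds for $C$ and some pair of
reports if and only if $C$ blocks $f(P)$ at some $P$. It remains to show that
(B) cannot hold when $f$ always selects from the core. Such a rule is
efficient, since $N$ blocks every dominated alternative. Suppose that (B)
holds with $y$ at $P_C$, and let every outsider copy the ranking of one
member. The outcome lies in $O(P_C)$, so all voters rank it below $y$, a
contradiction.
\end{proof}

A nonempty core is therefore necessary for NOMG. The full requirement applies
inside every coalition.

\begin{definition}
An effectivity function $E$ is \emph{coherent} if $\Co_E(P_C)\in E(C)$ for
every coalition $C$ and every $P_C\in\linalt^C$.
\end{definition}

For $C=N$, coherence says that the core is never empty.

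\begin{theorem}\label{thm:power}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The effectivity function of a NOMG rule is coherent.
\item If $E$ is coherent, there is a NOMG rule $f$ with $E\subseteq E^f$ such
      that $E^f(C)=E(C)$ for every $C$, except possibly when $m=3$ and
      $|C|=n-1$.
\end{enumerate}
Hence, for every $m\geq3$, an effectivity function is contained in that of
some NOMG rule if and only if it is contained in a coherent one. For $m\geq4$,
it equals that of some NOMG rule if and only if it is coherent.
\end{theorem}

\begin{proof}
(i) Proposition~\ref{prop:core} gives $O(P_C)\subseteq\Co_{E^f}(P_C)$, so $C$
can enforce the latter set.

(ii) Identify $\alt$ with $\{0,\ldots,m-1\}$, added modulo $m$, and fix a map
$g:\linalt\to\alt$ as follows. If $m\geq4$, let $g$ take all $m$ values on the
rankings with any given top, which is possible because $(m-1)!\geq m$. If
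$m=3$, let $g(P_i)$ be minus the middle alternative of $P_i$. Put
$H(P)=\sum_{i\in N}g(P_i)$ and
\begin{equation}\label{eq:modular}
 f_E(P)=
 \begin{cases}
 H(P)&\text{if }H(P)\in\Co_E(P),\\
 \min\Co_E(P)&\text{otherwise.}
 \end{cases}
\end{equation}
If $B\in E(C)$ and the members of $C$ rank $B$ above everything else, they
block all alternatives outside $B$. Thus $f_E$ is onto and
$E\subseteq E^{f_E}$.

Suppose that $C$ has at least one outsider if $m\geq4$, and at least two if
$m=3$. We claim that
\begin{equation}\label{eq:exact}
 O(P_C)=\Co_E(P_C)\qquad\text{for every }P_C.
\end{equation}
The inclusion from left to right is immediate. Let $x\in\Co_E(P_C)$. The
outsiders can all rank $x$ first while giving $H$ any value. For $m\geq4$ this
follows from the choice of $g$. For $\alt=\{x,y,z\}$, two of them can
contribute any of the distinct residues $-2y$, $-y-z$ and $-2z$. Let them
choose $H(P)=x$. A coalition that blocks $x$ can contain neither an outsider
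nor only members of $C$. So $x\in\Co_E(P)$ and $f_E(P)=x$, which proves
\eqref{eq:exact}.

By coherence, \eqref{eq:exact} gives $E^{f_E}(C)=E(C)$. For $m\geq4$ we obtain
$E^{f_E}=E$, and $f_E$ is NOMG by Proposition~\ref{prop:core}.
Appendix~\ref{app:three} handles a single outsider when $m=3$.
\end{proof}

The theorem gives a finite test. Starting from the desired powers, repeatedly
add a missing set $\Co_E(P_C)$ to $E(C)$ and close under larger sets and
coalitions. If $E\subseteq E'$ and $E'$ is coherent, then
$\Co_E(P_C)\supseteq\Co_{E'}(P_C)$, so the process stays inside $E'$. The
powers are thus compatible with NOMG if and only if the empty set never
appears.

The rule \eqref{eq:modular} is artificial. For some effectivity functions,
any selection from the core will do.

\begin{example}[Proportional veto]\label{ex:veto}
Let $B\in E(C)$ if $|B|/m+|C|/n>1$. The core of $E$ is never empty
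\citep{Moulin81}. If $n$ and $m$ are coprime, then for every $C\neq N$ and
every nonempty $B\neq\alt$, either $B\in E(C)$ or
$\alt\setminus B\in E(N\setminus C)$. A selection $f$ from the core satisfies
$E\subseteq E^f$, and disjoint coalitions cannot enforce disjoint sets, so
$E^f=E$. Every such selection is therefore NOMG, including the single-valued
refinements of the rules in \citet{IK}.
\end{example}

\begin{example}[A nonempty core is not enough]
Let $n=4$ and $\alt=\{w,x,y,z\}$. Give the sets with at least two elements to
every coalition $C\neq N$ containing at least two of the voters $1,2,3$. Give
only $\alt$ to the other coalitions $C\neq N$. This effectivity function is
superadditive, since at most one of two disjoint coalitions has any power. Its
core contains the proportional veto core of voters $1,2,3$, so it is never
empty. However, if these voters have the rankings $wzyx$, $wxzy$ and $wyxz$,
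their pairs block $x$, $y$ and $z$, while $\{w\}\notin E(\{1,2,3\})$. So $E$
is not the effectivity function of a NOMG rule.
\end{example}

\section{The boundaries of the impossibility results}\label{sec:limits}

\subsection{Beyond tops-only rules}

Theorem~2 of ABF shows that a NOMG rule depending only on first choices is
dictatorial. One more position is enough to reverse this conclusion. The
construction adapts their Example~3, which concerns single-peaked preferences.

\begin{theorem}\label{thm:two}
For all $n\geq2$ and $m\geq3$, there is an anonymous NOMG rule that depends
only on the voters' first and second choices and always selects some voter's
first choice.
\end{theorem}

\begin{proof}
Let $\alt=\{0,\ldots,m-1\}$. List the alternatives other than voter $i$'s top
in increasing order, counting from zero, and let $e_i\in\{0,\ldots,m-2\}$ be
the index of her second choice. If every top is $0$, select $0$. Otherwise let
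$x_0<\cdots<x_{\ell-1}$ be the distinct nonzero tops, and select $x_j$ with
$j\equiv\sum_ie_i\pmod\ell$.

The rule is anonymous and selects a top, so $N$ never blocks the outcome. Let
$C\neq N$ and $x\neq0$, and let all outsiders rank $x$ first. Since
$\ell\leq m-1$, one of them can obtain $x$ by varying her second choice. Every
option set of $C$ thus contains $\alt\setminus\{0\}$, and $C$ can block only
$0$. But $0$ is selected only when everyone ranks it first.
Proposition~\ref{prop:core} applies.
\end{proof}

\subsection{Qualified majorities}

A \emph{simple game} is a nonempty family $\mathcal W$ of coalitions that is
closed under supersets. Its \emph{Nakamura number} $\nu(\mathcal W)$ is the
least number of its members with empty intersection, or $\infty$ if there are
no such members. Let $E_{\mathcal W}(C)$ consist of all nonempty sets if
$C\in\mathcal W$, and of $\alt$ alone otherwise. \citet{Nakamura} shows that
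the core of $E_{\mathcal W}$ is nonempty at every profile if and only if
$\nu(\mathcal W)>m$.

For $n/2<q\leq n$, a rule satisfies the \emph{$q$-majority criterion} if it
selects any alternative that at least $q$ voters rank first.

\begin{theorem}\label{thm:quota}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a NOMG rule under which every coalition in $\mathcal W$ can
      force every alternative if and only if $\nu(\mathcal W)>m$.
\item The maximum of $K(f)$ over the rules satisfying the $q$-majority
      criterion is $n$ if $q>n(m-1)/m$, and $q-1$ otherwise. It is attained by
      an anonymous rule, which can be taken to be Condorcet consistent when
      $q=\lfloor n/2\rfloor+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Such a rule selects from the core of $E_{\mathcal W}$, so
$\nu(\mathcal W)>m$. Conversely, let $\nu(\mathcal W)>m$. If
$C\notin\mathcal W$, then $\Co_{E_{\mathcal W}}(P_C)=\alt$. If
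$C\in\mathcal W$, this set contains the core at any completion of $P_C$, so it
is nonempty. Hence $E_{\mathcal W}$ is coherent, and Theorem~\ref{thm:power}
applies.

(ii) For $q=n$, use Theorem~\ref{thm:two}; when $n=2$ this rule is Condorcet
consistent. Let $q<n$, let $\mathcal W$ consist of the coalitions with at
least $q$ members, and write $E=E_{\mathcal W}$. Then $\nu(\mathcal W)>m$ if
and only if $m(n-q)<n$.

Define $f$ by \eqref{eq:modular} when the core is nonempty, and by $f(P)=0$
otherwise. This rule is anonymous. An alternative that $q$ voters rank first
is the only element of the core. So is a Condorcet winner when
$q=\lfloor n/2\rfloor+1$. A coalition with fewer than $q$ members has at least
two outsiders, so the proof of \eqref{eq:exact} shows that all its option sets
equal $\alt$. Thus $K(f)\geq q-1$ and $E^f=E$.

If $m(n-q)<n$, the core is never empty, and $f$ is NOMG by
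Proposition~\ref{prop:core}. Otherwise take a profile with an empty core.
Under any rule satisfying the criterion, some $q$ voters prefer a common
alternative to the outcome at that profile and can force it. This is (W).
\end{proof}

For $q=\lfloor n/2\rfloor+1$ and $n\geq3$, the inequality $q>n(m-1)/m$ holds
only at $(n,m)=(4,3)$. This recovers Theorem~3 of ABF and explains its
exception. For even $n\geq4$ outside that case, their Proposition~5 gives
$K(f)\in\{n/2-1,n/2\}$ and their Proposition~6 shows that plurality attains
the lower value. Part~(ii) shows that a Condorcet-consistent rule always
attains the upper one.

\section{Scoring rules}\label{sec:scoring}

Fix scores $s_1\geq\cdots\geq s_m$ with $s_1>s_m$, and a strict priority over
$\alt$ for breaking ties. It is convenient to use the \emph{penalties}
\[
 d_j=\frac{s_1-s_j}{s_1-s_m},\qquad 0=d_1\leq d_2\leq\cdots\leq d_m=1.
\]
A ballot gives $d_j$ to the alternative in position $j$. The \emph{total} of
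an alternative is the sum of its penalties, and the rule selects the
alternative of highest priority among those with the least total. Let $a^*$
have the highest priority. Efficiency requires $d_2>0$, since otherwise $a^*$
wins when all voters submit the same ranking with $a^*$ second. Efficiency
holds whenever the penalties are distinct.

\begin{theorem}\label{thm:scoring}
Let $n,m\geq3$. For any priority, a scoring rule is NOMG if and only if one of
the following holds:
\begin{enumerate}[label=(\roman*)]
\item $(n,m)=(4,3)$ and $\tfrac13<d_2\leq\tfrac12$;
\item $(n,m)=(5,3)$ and $\tfrac13<d_2<\tfrac12$;
\item $(n,m)=(7,3)$ and $\tfrac25<d_2<\tfrac12$;
\item $(n,m)=(3,4)$, $0<2d_2<d_3<\tfrac12$ and $d_3\neq\tfrac13$.
\end{enumerate}
\end{theorem}

The range in (i) is Theorem~4 of ABF. The rest is proved in
Appendix~\ref{app:scoring}. When $n\geq m$, the argument compares the smallest
coalitions that can force an alternative with those that have one member
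fewer. When $n<m$, it examines the smallest set that $n-1$ voters can enforce.
The scores $(5,3,0)$, $(7,4,0)$ and $(10,9,6,0)$ are examples for (ii), (iii)
and (iv), respectively.

Two voters behave differently. For $2\leq k\leq m$, let
$\theta_k=\min_{j<k}(d_j+d_{m+1-j})$.

\begin{proposition}\label{prop:twovoters}
Let $n=2$. A scoring rule is NOMG if and only if it is efficient and either
$d_k\neq\theta_k$ for all $k\in\{2,\ldots,m\}$, or $d_j+d_{m+1-j}=1$ for all
$j$.
\end{proposition}

\begin{proof}
We may assume efficiency, so $d_2>0$ and only single voters matter. A voter's
top always belongs to her option set. Let $x$ be in position $k\geq2$ of her
ballot. For each $j<k$, one of her first $j$ alternatives receives at most
$d_{m+1-j}$ from the other voter. So some alternative above $x$ always has
total at most $\theta_k$. Suppose that the other voter ranks $x$ first and
puts the alternatives above $x$ at the bottom, in reverse order. Then $x$ has
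total $d_k$, those above it have at least $\theta_k$, and those below it have
more than $d_k$. Thus $x$ is in the option set if $d_k<\theta_k$, and is not
if $d_k>\theta_k$. At equality it is in the option set if $x=a^*$, and is not
if $x$ has the lowest priority.

The difference $d_k-\theta_k$ is nondecreasing in $k$. If it is never zero,
every option set consists of the first $\ell$ alternatives of the ballot, for
a fixed $\ell$, and (W) is impossible. Otherwise let $k$ be its last zero.
If $k<m$, consider a voter who ranks $a^*$ in position $k$ and the alternative
of lowest priority last. Exchanging these two confines the outcome to her
first $k-1$ alternatives, so (W) holds with $a^*$.

Let $k=m$, so that $d_j+d_{m+1-j}\geq1$ for all $j$. Suppose that this is
strict for some $j$, and let $x$ have the second highest priority. If the
voter ranks $x$ last and $a^*$ in position $j$, then $x$ wins against the
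reversed ballot. If she instead ranks $a^*$ first and $x$ last, then $x$ never
wins. So (W) holds.

Finally, suppose that all the sums equal $1$. The first $m-1$ alternatives are
in the option set because $d_{m-1}=1-d_2<1$. The totals average $1$, so the
last alternative can win only in a complete tie. It is therefore in the option
set if and only if it is $a^*$. A voter can thus block only her last
alternative, and only when it is not $a^*$, in which case it does not win.
\end{proof}

Substituting $d_j=(j-1)/(m-1)$ gives the following.

\begin{corollary}
With $m\geq3$, Borda's rule is NOMG if and only if $n=2$ or $(n,m)=(4,3)$.
\end{corollary}

With two alternatives, the only scoring rule is majority voting with a fixed
tie-break, which is group strategy-proof and hence NOMG. This completes the
classification.

\section{Concluding remarks}\label{sec:conclusion}

NOMG is compatible with anonymity in every electorate, and coherence describes
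the limits that it places on coalitional power. Scoring rules rarely respect
these limits: none does with eight or more voters and at least three
alternatives.

One point in Theorem~\ref{thm:power} remains open. With three alternatives,
our construction may give additional vetoes to coalitions of $n-1$ voters, and
we do not know whether these can always be avoided. This does not affect which
powers a NOMG rule can grant. It would also be useful to know whether
Theorems~\ref{thm:two} and~\ref{thm:quota} survive a monotonicity requirement,
which our modular rules are not designed to meet.

\appendix

\section{Proof of Theorem~\ref{thm:power} for three alternatives}
\label{app:three}

Let $\alt=\{x,y,z\}$ and let $E$ be coherent. We use the following fact.
\begin{itemize}[leftmargin=3em]
\item[(D)] If $S\cap T=\varnothing$, $B\in E(S)$ and $B'\in E(T)$, then
$B\cap B'\neq\varnothing$.
\end{itemize}
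Otherwise the core would be empty when $S$ ranks $B$ on top and $T$ ranks $B'$
on top. Call $E$ \emph{saturated} if, for every voter $i$ and every
alternative $x$, either $\{x\}\in E(\{i\})$ or
$\alt\setminus\{x\}\in E(N\setminus\{i\})$.

\emph{Step 1: $E$ can be made saturated by enlarging it only at coalitions of
size $n-1$.} Suppose that the condition fails for $i$ and $x$. Obtain $E'$ by
adding $\{y,z\}$ to $E(N\setminus\{i\})$. It suffices to show that $E'$ is
coherent, since the operation can then be repeated. The set $\Co_E(P_C)$
changes only if $C\supseteq N\setminus\{i\}$ and all voters other than $i$
rank $x$ last, and then it only loses $x$. Fix such a profile $P$.

Suppose that $S$ blocks $y$ through $B$ and $T$ blocks $z$ through $B'$. If
$x\in B$, then $S=\{i\}$, so $B\neq\{x\}$. Hence $z\in B$ in every case, and
likewise $y\in B'$. The members of $S$ and $T$ therefore order $y$ and $z$
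oppositely, and $S\cap T=\varnothing$. One of the two, say $S$, differs from
$\{i\}$. Then $B=\{z\}$ is disjoint from $B'$, contradicting (D).

So $y$ and $z$ are not both blocked, and $\Co_{E'}(P)\neq\varnothing$. For
$C=N\setminus\{i\}$, the set $\Co_{E'}(P_C)$ is either $\{y,z\}\in E'(C)$ or a
singleton, say $\{z\}$. In the latter case a subcoalition of $C$ blocks $y$,
necessarily through $\{z\}$, so $\{z\}\in E(C)$. Thus $E'$ is coherent.

\emph{Step 2: if $E$ is coherent and saturated, then $E^{f_E}=E$.} By
\eqref{eq:exact}, we need only show that $O(P_C)\in E(C)$ for
$C=N\setminus\{i\}$. If $x\notin O(P_C)$, then $i$ cannot force $x$. So
$\{x\}\notin E(\{i\})$, and saturation gives $\alt\setminus\{x\}\in E(C)$.
This settles the case $|O(P_C)|\geq2$.

Suppose that $O(P_C)=\{x\}$ and $\{x\}\notin E(C)$. Then $\Co_E(P_C)$ contains
$x$ and, by coherence, another alternative. Let
$\beta=\sum_{j\in C}g(P_j)$.

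Assume first that $\Co_E(P_C)=\alt$. Voter $i$ can rank $y$ first and obtain
$H=y$ if $\beta\in\{x+y,y+z\}$. She can rank $z$ first and obtain $H=z$ if
$\beta\in\{x+z,y+z\}$. These three sums cover all residues, so $y$ or $z$
belongs to $O(P_C)$, a contradiction.

Assume now that $\Co_E(P_C)=\{x,y\}$. Some $S\subseteq C$ blocks $z$ through a
set $B\neq\{x\}$, so $y\in B$. The three rankings with $y$ above $x$ have
distinct middle alternatives, so $i$ can choose one that gives $H=y$. A
coalition $T$ that blocks $y$ must contain $i$, so it blocks through $\{z\}$.
Then $T$ is disjoint from $S$ and $\{z\}$ is disjoint from $B$, contradicting
(D). Hence $y$ is selected, again a contradiction.

By Proposition~\ref{prop:core}, the rule in Step~2 is NOMG. \qed

\section{Proof of Theorem~\ref{thm:scoring}}\label{app:scoring}

Throughout, $n,m\geq3$ and $d_2>0$. Call a profile a \emph{witness} if some
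coalition can enforce a set that all its members rank above the winner. By
Proposition~\ref{prop:core}, the rule is NOMG if and only if there is no
witness. Let $\lambda(c)$ be the largest number such that $c$ voters can all
rank a given alternative first while giving every other alternative a combined
penalty of at least $\lambda(c)$.

\begin{lemma}\label{lem:force}
Let the rule be NOMG, let $1\leq r<n$, and let $c=n-r$.
\begin{enumerate}[label=(\roman*)]
\item If $c$ voters can force $y$, then $cd_2\geq r$, strictly if $y\neq a^*$.
\item If $\lambda(c)\geq r$, then $cd_2\geq r$. If $\lambda(c)>r$, then $c$
      voters can force every alternative, $cd_2>r$, and $rm<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the members rank $y$ first and $x$ second, where $x=a^*$ if
$y\neq a^*$. Let the outsiders rank $x$ first and $y$ last. Then $x$ has total
$cd_2$, $y$ has total $r$, and every other total exceeds $cd_2$. If the
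asserted inequality fails, $x$ wins and the profile is a witness.

(ii) The members' common top has total at most $r$. So they can force $a^*$ if
$\lambda(c)\geq r$, and any alternative if $\lambda(c)>r$. Part~(i) gives the
bounds on $cd_2$. Suppose that $\lambda(c)>r$ and $rm\geq n$. Distribute the
$m$ cyclic shifts of a ranking among the voters, using each at most $r$ times.
At least $c$ voters prefer the winner's cyclic predecessor to the winner, so
this profile is a witness.
\end{proof}

\begin{lemma}\label{lem:many}
If the rule is NOMG and $n\geq m$, then $m=3$, $n\in\{4,5,7\}$, and
$(n-r)d_2>r$ for $r=\lfloor n/m\rfloor$.
\end{lemma}

\begin{proof}
We have $n-r\geq r(m-1)>r$. So $n-r$ voters with a common top can rank each
other alternative last $r$ times, and their remaining ballots give it a
positive penalty. Hence $\lambda(n-r)>r$. By Lemma~\ref{lem:force}, they can
force every alternative, $(n-r)d_2>r$, and $n>rm$. Now $n-r-1\geq r(m-1)$ and
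$(r+1)m\geq n$, so the same construction and Lemma~\ref{lem:force} give
\[
 r+(n-2r-1)d_2\leq\lambda(n-r-1)\leq r+1.
\]
Together with $d_2>r/(n-r)$, this yields $(r-1)n<2r^2$. Since $n\geq3r+1$,
either $r=1$, or $r=2$ and $(n,m)=(7,3)$. If $r=1$ and $m=3$, then
$n\in\{4,5\}$.

It remains to exclude $r=1$ with $m\geq4$. Put $c=n-1\geq m$, so that $cd_2>1$
and $\lambda(c-1)\leq2$.

First, $cd_3>2$. To see this, let $c$ voters rank $y$ second and $a^*$ third.
Let two other alternatives share their first and last positions, each being
last at least twice. Let the outsider rank $a^*$ first and $y$ last. The total
of $a^*$ is $cd_3$. The totals of $y$ and of the two other alternatives are at
least $2$, and any remaining total is at least $cd_3$. If $cd_3\leq2$, this
profile is a witness.

Next consider $c-1$ voters with a common top. If $c=m$, let them rank the
other alternatives cyclically. If $c>m$, let two of them rank an alternative
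$z$ last and have different second choices. Let the others rank $z$ second,
and let each of the remaining $m-2$ alternatives be last for one of them. In
both cases, every alternative except the top receives either more than $2$ or
at least $1+d_2+(c-3)d_3$. Hence
\[
 1\geq d_2+(c-3)d_3>\frac{2c-5}{c}.
\]
This forces $c=m=4$. Writing $p=d_2$ and $q=d_3$, we have $p+q\leq1$ and
$\tfrac14<p<\tfrac12<q<\tfrac34$.

Let $\alt=\{u,v,x,z\}$ with $x=a^*$. Three voters enforce $\{u,v\}$ by
reporting $uvxz$, $uvzx$ and $vuxz$. Indeed, $x$ and $z$ then have totals of at
least $1+2q$. If both outsiders rank $u$ last, the total of $v$ is at most
$2p+2q<1+2q$. Otherwise the total of $u$ is at most $p+1+q<1+2q$. Now take the
profile
\[
 uvxz,\qquad uvxz,\qquad zvux,\qquad xzuv,\qquad xzvu.
\]
The totals of $x,u,v,z$ are $1+2q$, $1+2q$, $1+q+3p$ and $2+2p$, so $x$ wins.
The first three voters rank $u$ and $v$ above $x$, so this is a witness.
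\end{proof}

\begin{lemma}\label{lem:few}
If the rule is NOMG and $n<m$, then $(n,m)=(3,4)$ and
$2d_2<d_3\leq\tfrac12$.
\end{lemma}

\begin{proof}
Fix a coalition of $c=n-1\geq2$ members. It enforces $\alt\setminus\{a^*\}$ by
ranking $a^*$ last and agreeing on a top. Let $B$ be a smallest enforceable
set not containing $a^*$, and let $b=|B|$. If $b=1$, then
$\lambda(c)\geq cd_2>1$ by Lemma~\ref{lem:force}(i), and part~(ii) gives
$m<n$. Hence $2\leq b\leq m-1$. Write $B=B'\cup\{y\}$ with $|B'|=b-1$, and put
\[
 h=m+1-b,\qquad \theta=\min_{j\leq b-1}(cd_j+d_{m+1-j})\leq1.
\]

\emph{Step 1: $B'$ cannot be enforced.} Let the members rank $B'$ on top in a
common order. For each $j\leq b-1$, one of their first $j$ alternatives
receives at most $d_{m+1-j}$ from the outsider, so some element of $B'$ always
has total at most $\theta$. Since $B'$ is not enforceable, some alternative
outside $B'$ must receive at most $\theta$ from the members, however they
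complete their ballots.

An alternative outside $B'$ that some member ranks last receives at least
$1+d_b>\theta$. There are therefore more than $c$ alternatives outside $B'$;
that is, $m\geq b+c$. Choose $c$ of them. Let each member rank a different one
last and put the other $c-1$ in positions $b,\ldots,b+c-2$. The remaining
alternatives occupy positions $b+c-1,\ldots,m-1$, so
\begin{equation}\label{eq:one}
 cd_{b+1}\leq cd_{b+c-1}\leq\theta.
\end{equation}
If $m>b+c$, at least two alternatives remain, and the members can avoid all
putting the same one in position $b+c-1$. Hence
\begin{equation}\label{eq:two}
 (c-1)d_{b+c-1}+d_{b+c}\leq\theta\qquad\text{if }m>b+c.
\end{equation}

\emph{Step 2: $a^*$ cannot win when all members rank it below $B$.} Keep $B'$
on top of the members' ballots in a common order. Let the outsider rank $a^*$
first, put $y$ in position $h$, and put $B'$ below $y$ in the reverse order.
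Every element of $B'$ then has total at least $\theta$.

First let all members put $y$ in position $b$ and $a^*$ in position $b+1$. By
\eqref{eq:one}, only $y$ can beat $a^*$. It must do so, and therefore
\begin{equation}\label{eq:three}
 cd_{b+1}>cd_b+d_h.
\end{equation}

If $m>b+c$, we can also choose distinct $z_1,\ldots,z_c\notin B\cup\{a^*\}$.
Let member $i\in\{1,\ldots,c\}$ put $y$ in position $b+i-1$, $a^*$ in position
$b+i$, and $z_i$ last. She fills the $i-1$ positions between $B'$ and $y$ with
alternatives $z_j$, $j\neq i$. The total of $a^*$ is
$d_{b+1}+\cdots+d_{b+c}$, which is at most $\theta$ by \eqref{eq:two}. Each
$z_i$ has total at least $1$, and the unnamed alternatives are below $a^*$ on
every ballot. Again $y$ must beat $a^*$. Its total is
$d_b+\cdots+d_{b+c-1}+d_h$, so
\begin{equation}\label{eq:four}
 d_{b+c}>d_b+d_h\qquad\text{if }m>b+c.
\end{equation}

\emph{Step 3: $b=2$ and $m=n+1$.} If $h<b$, taking $j=h$ gives
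$\theta\leq cd_h+d_b$. Then \eqref{eq:one} and \eqref{eq:three} imply
$d_b<d_h$, which is impossible. So $h\geq b$. Taking $j=b-1$ gives
\begin{equation}\label{eq:five}
 \theta\leq cd_{b-1}+d_{h+1}.
\end{equation}

Suppose that $h=b$. If $m>b+c$, then \eqref{eq:two} and \eqref{eq:five} give
$(c-2)d_{b+1}+d_{b+c}\leq cd_{b-1}$. Thus $d_{b+c}\leq2d_b$, contradicting
\eqref{eq:four}. If $m=b+c$, then $|B'|=c$. Let the members rank $B'$
cyclically on top and arrange the rest as in Step~1. Every alternative outside
$B'$ receives at least $cd_{b+1}$. Every element of $B'$ receives at most
$(c-1)d_{b-1}$ from the members, and one of them receives at most $d_{b+1}$
from the outsider. Since $d_{b-1}<d_{b+1}$ by \eqref{eq:three}, this enforces
$B'$, a contradiction.

Hence $h>b$, and \eqref{eq:three} gives $(c-1)d_{b+1}>cd_{b-1}$. If $m>b+c$,
then \eqref{eq:two} and \eqref{eq:five} give $d_{b+c}<d_{h+1}$. So
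$h\geq b+c$, contradicting \eqref{eq:four}. Thus $m=b+c$. Now \eqref{eq:one}
and \eqref{eq:five} give $d_{m-1}<d_{h+1}$, so $h=m-1$. This means $b=2$ and
$m=n+1$, and \eqref{eq:one} and \eqref{eq:three} become
\[
 (n-1)d_n\leq1,\qquad (n-1)(d_3-d_2)>d_n.
\]
For $n=3$ these are the asserted inequalities.

\emph{Step 4: $n\geq4$ is impossible.} In this case $d_2<d_3\leq d_n\leq1/3$.
We claim that $n-2$ voters can enforce any three-element set $\{u,v,y\}$. They
rank it on top, without all having the same third choice, and each ranks last
a different one of the other $n-2$ alternatives. Those alternatives receive at
least $1+(n-3)d_3$. One of $u,v,y$ is last for neither outsider, so its total
is at most $(n-3)d_3+d_2+2d_n<(n-3)d_3+1$. This proves the claim.

Choose $u,v,y\neq a^*$. Let the $n-2$ members rank $u$ and $v$ first and
second, and $y$ immediately above $a^*$. Let one member put $a^*$ in position
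$4$, and let the others put it in positions $4,5,\ldots,n$, respectively. Let
each of the remaining $n-3$ alternatives be last for some member. Both
outsiders rank $a^*$ first and put $y$ in position $n$. One ranks $u$ last and
the other ranks $v$ last.

The total of $a^*$ is at most $(n-2)d_n<1$. Every alternative other than $a^*$
and $y$ has total at least $1$. The total of $y$ minus that of $a^*$ is
$2d_n-(d_4-d_3)-(d_n-d_3)\geq0$. So $a^*$ wins and the profile is a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scoring}]
By Lemmas~\ref{lem:many} and~\ref{lem:few}, only the four listed pairs $(n,m)$
can admit a NOMG scoring rule. For $(4,3)$, Theorem~4 of ABF states that the
scores $(1,t,0)$ give a NOMG rule if and only if $\tfrac12\leq t<\tfrac23$.
This is (i), since $d_2=1-t$. For the other cases write $p=d_2$ and $q=d_3$.

\emph{Necessity in (ii) and (iii).} Let $n=2k+1$ with $k\in\{2,3\}$.
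Lemma~\ref{lem:many} gives $p>\tfrac14$ for $n=5$ and $p>\tfrac25$ for $n=7$.
Splitting last places as evenly as possible shows that
$\lambda(k+1)\geq k-1+2p$. Apply Lemma~\ref{lem:force}(ii) with $r=k$. If
$p>\tfrac12$, it gives $3k<n$, and if $p=\tfrac12$, it gives $(k+1)/2\geq k$.
Both are false, so $p<\tfrac12$.

Let $n=5$ and $\tfrac14<p\leq\tfrac13$, and let $x$ have the lowest priority.
Two voters enforce $\{y,z\}$ by reporting $yzx$ and $zyx$. Indeed, $x$ has
total at least $2$, while one of $y,z$ is last for at most one outsider and
has total at most $1+3p\leq2$. At the profile $yzx$, $yzx$, $xzy$, $xzy$,
$xyz$, the totals of $x,y,z$ are $2$, $2+p$ and $1+4p$. So $x$ wins and the
profile is a witness.

\emph{Sufficiency in (ii) and (iii).} We first show that every option set of
$k$ voters, and hence of fewer, is $\alt$. To show that $x$ can win, we may
assume that all members rank it last, since raising $x$ only helps it. Let the
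outsiders rank $x$ first, so that its total is $k$. Name the other
alternatives so that the members give $y$ no more than $z$.

For $n=5$, let two outsiders rank $y$ last and one rank $z$ last. The totals
of $y$ and $z$ are at least $2+p$ and $1+3p$. For $n=7$, suppose first that
the members give $y$ nothing. Let three outsiders rank $y$ last and one rank
$z$ last, which gives the totals $3+p$ and $1+6p$. Otherwise let two outsiders
rank each of them last, which gives both at least $2+3p$. In every case both
totals exceed $k$, and $x$ wins.

Next, $k+1$ voters cannot force any $y$. Some $x\neq y$ is last for at most
$k-1$ members, so it receives at most $k-1+2p<k$ from them. If the outsiders
rank $x$ first and $y$ last, $y$ loses. These voters can therefore block only
an alternative that they all rank last. Its total is at least $k+1$, above the
average total $n(1+p)/3<n/2$, so it does not win.

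Finally, if at least $k+2$ voters prefer $y$ to $x$, the total of $x$ exceeds
that of $y$ by at least $(k+2)p-(k-1)>0$. So there is no witness.

\emph{Necessity in (iv).} Lemma~\ref{lem:few} gives $0<2p<q\leq\tfrac12$. If
$q=\tfrac12$, then $\lambda(2)\geq\min\{1+p,2q\}=1$, and
Lemma~\ref{lem:force}(ii) gives the false inequality $2p\geq1$.

Suppose that $q=\tfrac13$, and let $x$ have the second highest priority. A
voter who ranks $a^*$ third and $x$ last enforces $\alt\setminus\{x\}$.
Indeed, some alternative other than $x$ is last for neither outsider. Its
total is at most $3q=1$ if it is $a^*$, and at most $p+2q<1$ otherwise. Now
consider the profile
\begin{equation}\label{eq:profile}
 uvwx,\qquad xuwv,\qquad xvwu.
\end{equation}
The totals of $x,w,u,v$ are $1$, $3q$, $1+p$ and $1+2p$. Taking $u=a^*$ makes
$x$ win, so this is a witness.

\emph{Sufficiency in (iv).} The penalties are distinct, so $N$ never blocks
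the winner. A single voter's option set contains each of her first three
alternatives: the outsiders rank it first, and each ranks last a different one
of the other two. If $q>\tfrac13$, the option set also contains her last
alternative, by \eqref{eq:profile}. If $q<\tfrac13$, her last alternative
never wins, because some alternative is last for nobody and has total at most
$3q<1$. In neither case does she block the winner.

Two voters cannot force any $y$. Some $x\neq y$ is last for neither of them
and receives at most $2q<1$, and the outsider can rank $x$ first and $y$ last.
Hence, if they block an alternative $x$, they both rank two common
alternatives above it. One of these, say $u$, is not last for the outsider.
Each member gives $x$ at least $\min\{q-p,1-q\}=q-p$ more than $u$, while the
outsider gives $u$ at most $q$ more than $x$. Since $2(q-p)>q$, the
alternative $x$ does not win. So there is no witness.
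\end{proof}

\end{document}
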